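\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Types}{\mathcal{T}}
\newcommand{\Cone}{\mathcal{N}}

\begin{document}

\begin{center}
{\bf \Large Instance-Adaptive Tests of Composite Hypotheses\\[3pt] with Heterogeneous Agents}

\vspace*{.15in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Shi, Wainwright and Bates showed that a menu of tests, rewards and costs lets a principal match an oracle that knows each agent's private prior. Their theorem assumes two states, so that the effect size is public. We determine when the oracle can be matched if the hypotheses are composite and priors are arbitrary. Consider first their contracts, which pay a flat reward on approval. For one-sided tests in a one-parameter exponential family, these suffice if and only if there is one null and at most two alternatives. Otherwise the oracle cannot even be approached. Our main result concerns rewards that are still positive and paid only on approval, but may depend on the evidence. In a continuous regular exponential family of any dimension, the oracle can be matched exactly, for all priors at once, if and only if every alternative has unbounded generalized likelihood ratio against the null. For a Gaussian mean, this holds precisely when the null is closed and convex. Finally, if the largest reward is at most $B$ times the smallest, we show that the optimal regret is of order $1/B$ for every null in such a family.
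\end{abstract}

\section{Introduction}

A regulator who reviews a clinical trial usually knows less about the treatment than its sponsor does. The best test would use the sponsor's prior, but the sponsor profits from approval and cannot simply be asked for it. Shi, Wainwright and Bates~\cite{SWB} resolved this conflict for a simple null and a simple alternative. The \emph{principal} offers a menu of contracts, each consisting of a test, a reward paid on approval, and an upfront cost. Their main theorem describes, through convex functions, all menus under which each \emph{agent} chooses the test that is optimal for his prior. Such menus always exist, so the principal performs as well as an oracle that observes the priors.

With two states, a prior is one number and the power of every test is public. A real sponsor also has private beliefs about how large the effect is. Multi-dimensional information and unknown power are the first two directions left open in~\cite{SWB}.

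A small example shows that the difficulty is real. Let $X\sim N(\theta,1)$, with nulls $\theta\in\{-3,0\}$, alternative $\theta=3$, and equal losses for the two errors. There are two agents. Their Bayes tests, and their chances of passing each test, are as follows.
\begin{center}
\begin{tabular}{llcc}
Prior & Bayes test & $\Pr(X>0)$ & $\Pr(X>1.962)$\\ \hline
$0.5\,\delta_{-3}+0.5\,\delta_3$ & $X>0$ & $0.500$ & $0.425$\\
$0.8\,\delta_{0}+0.2\,\delta_3$ & $X>1.962$ & $0.600$ & $0.190$
\end{tabular}
\end{center}
Each agent is less likely to pass his own test than the other agent is. Suppose that the two tests carry rewards $R_1,R_2>0$. If each agent prefers his own contract, then adding the two inequalities cancels the costs and gives $-0.100R_1-0.235R_2\ge0$. No menu of this form matches the oracle.

\begin{center}
\fbox{\parbox{0.92\textwidth}{\textbf{Question:} \emph{For which composite testing problems, and with which contracts, can the oracle be matched when the agent's whole prior is private?}}}
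\end{center}

\subsection{Our contributions}

We call a reward \emph{flat} if it is a constant, as in~\cite{SWB}, and \emph{graded} if it may depend on the data. In both cases it is strictly positive and is paid only on approval.

\begin{itemize}[leftmargin=1em]
\item {\bf Exact matching for arbitrary priors.} Our main result (Theorem~\ref{thm:graded}) lists all null hypotheses, in a continuous regular exponential family, for which graded rewards match the oracle. For these nulls, one menu elicits the entire prior of every participant, assigns him his Bayes test, and leaves arbitrarily small rent.
\item {\bf The range of flat rewards.} For one-sided problems, the positive result of~\cite{SWB} extends to a second alternative and no further (Theorem~\ref{thm:flat}). With a second null or a third alternative, some population of two types keeps every flat menu a fixed distance from the oracle.
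\item {\bf The price of a limited reward range.} When rewards lie in $[R_0,BR_0]$, we determine the optimal regret in an arbitrary dominated model up to an error of order $1/B$. We prove that this order is sharp in exponential families (Theorem~\ref{thm:range}).
\end{itemize}

\subsection{Related work}

Principal--agent testing goes back to Tetenov~\cite{Tet} and Bates et al.~\cite{BJSS}. The latter introduced evidence-dependent rewards and showed that they deter null agents exactly when they are multiples of e-values. Recent extensions treat adaptive experiments~\cite{CGR} and competing agents~\cite{CJR}. After~\cite{SWB}, the closest work is that of Ramdas~\cite{Ram}, who constructs admissible e-value menus at a fixed cost that elicit a sampling parameter in the presence of nuisance parameters. Those rewards are not tied to an approval decision. Here the report is an arbitrary prior, and the set on which a reward is paid must be the approval region of that prior's Bayes test. This constraint is the source of both our constructions and our impossibility results.

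For unrestricted payments, Azrieli et al.~\cite{ACHL} showed that an experiment elicits exactly the information contained in the agent's predictive distribution. Theorem~\ref{thm:range}(a) combines their scoring rule with two known devices: offsetting the agent's stake in the decision~\cite{Bou}, and randomizing the decision and reweighting the payment~\cite{CK}. The new part of that theorem is the matching lower bound. Trade-offs between payments and decision quality are also studied in~\cite{WYP,Cow}, where the agent's stake is private.

The obstruction in the example above is a revealed-preference cycle, of the kind used by Afriat~\cite{Afr} and, for linear contracts, by Deb and Mishra~\cite{DM}. We determine when Bayes tests produce such cycles. Our construction with flat rewards uses the first-order method of Osband~\cite{Osb}. Our construction with graded rewards starts from the ratio of a mixture likelihood to the maximized null likelihood, as in universal inference~\cite{WRB}.

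\paragraph{Paper organization:} Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} states the three theorems and their consequences, and Section~\ref{sec:disc} discusses what remains open. The proofs are in Appendix~\ref{sec:proofs}.

\section{Mathematical Model}
\label{sec:model}

\subsection{Strategic hypothesis test}

\subsubsection*{Hypothesis space and agent type}

The data $X$ take values in a standard Borel space $S$. They have density $f_\theta(x)$, jointly measurable in $(\theta,x)$, with respect to a $\sigma$-finite measure $\mu$. The null $\Theta_0$ and the alternative $\Theta_1$ are disjoint nonempty measurable sets of parameters. An agent's \emph{type} is a prior $Q$ on $\Theta_0\cup\Theta_1$, and $\Types$ denotes the set of possible types.

Our sharpest results concern the following models.
\begin{itemize}
\item[(E)] The set $S\subseteq\R^d$ is open and convex, $\mu$ has a positive Lebesgue density on $S$, and
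\[
f_\theta(x)=e^{\ip{\theta}{x}-\Lambda(\theta)},\qquad \Lambda(\theta)=\log\int_S e^{\ip{\theta}{x}}\,d\mu(x).
\]
The natural parameter space $\Theta=\{\theta:\Lambda(\theta)<\infty\}$ is open and nonempty.
\end{itemize}
Thus $X$ is the sufficient statistic of a continuous regular exponential family. We speak of the \emph{full problem} when (E) holds, $\Theta_0$ is any nonempty proper Borel subset of $\Theta$, $\Theta_1=\Theta\setminus\Theta_0$, and $\Types$ contains all priors on $\Theta$.

\subsubsection*{The principal--agent interaction}

A \emph{contract} is a triple $(\phi,r,c)$ consisting of a measurable test $\phi:S\to[0,1]$, a measurable reward $r:S\to(0,\infty)$, and a cost $c\in\R$. It is flat if $r$ is constant. The interaction has three steps.
\begin{enumerate}[itemsep=0pt]
\item The principal announces a \emph{menu}, that is, a set of contracts.
\item The agent chooses a contract and pays $c$. The data $X$ are then drawn.
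\item With probability $\phi(X)$ the principal approves, and the agent receives $r(X)$. Otherwise he receives nothing.
\end{enumerate}
Opting out is always available. We treat it as a contract with $\phi=0$ and $c=0$.

\subsection{Utility-maximizing agents}

For a finite signed measure $u$ on the parameters, let $m_u(x)=\int f_\theta(x)\,u(d\theta)$. For a prior $Q$, this is the predictive density of $X$. Call $\pi=r\phi$ the \emph{payoff function} of a contract. Agents are risk-neutral, so type $Q$ has utility
\begin{equation}
\int_S \pi\, m_Q\,d\mu-c.
\end{equation}
We consider menus in which all utilities are finite and every type has at least one \emph{best response}, meaning a contract of maximal utility.

\subsection{Statistical decision problem of the principal}

The principal loses $\omega_0>0$ by approving a null and $\omega_1>0$ by denying an alternative. Let $v=-\omega_0$ on $\Theta_0$ and $v=\omega_1$ on $\Theta_1$, and define
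\[
h_u(x)=\int v(\theta)f_\theta(x)\,u(d\theta),\qquad A_Q=\{x\in S:h_Q(x)>0\}.
\]
The Bayes risk of a test $\phi$ for type $Q$ is $\omega_1Q(\Theta_1)-\int\phi h_Q\,d\mu$. The oracle therefore approves on $A_Q$, and the excess risk of $\phi$ is
\begin{equation}
\label{eq:regret}
\Reg(Q,\phi)=\int_S|\phi-\ind_{A_Q}|\,|h_Q|\,d\mu.
\end{equation}
The \emph{regret of a menu} is the supremum of~\eqref{eq:regret} over all types and all of their best responses. An \emph{oracle menu} is a menu with zero regret. It attains the oracle risk in every population, and it does not rely on favorable tie-breaking.

\section{Main Results}
\label{sec:main}

\subsection{Oracle menus with graded rewards}

\subsubsection{Main result: when the oracle can be matched}

Define the maximized null likelihood, and the cone of directions in which the data are bounded, by
\[
\bar f(x)=\sup_{\theta\in\Theta_0}f_\theta(x),\qquad
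\Cone=\Big\{\nu\in\R^d:\sup_{x\in S}\ip{\nu}{x}<\infty\Big\}.
\]

\begin{theorem}
\label{thm:graded}
In the full problem, the following are equivalent.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item An oracle menu exists.
\item For every $\theta\in\Theta_1$, the ratio $f_\theta/\bar f$ is unbounded on $S$.
\item The null $\Theta_0$ is convex, closed in $\Theta$, and satisfies $\Theta_0+\Cone\subseteq\Theta_0$.
\end{enumerate}
If they hold, then for every $\eta>0$ there is an oracle menu $\{(\ind_{A_Q},r_Q,c_Q)\}_{Q\in\Types}$ with $0<r_Q\le\eta$ and $0\le c_Q\le\eta$, and with the following properties.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Each $Q$ with $Q(\Theta_1)>0$ strictly prefers his own contract to opting out and to the contract of every other prior.
\item Each $Q$ with $Q(\Theta_1)=0$ is assigned the opt-out, and strictly prefers it to every contract in (a).
\end{enumerate}
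\end{theorem}
\noindent See Appendix~\ref{sec:pf-graded} for the proof.

\medskip
The criterion does not involve the losses $\omega_0,\omega_1$. Every agent's utility is at most $\eta$, so the information rent is arbitrarily small. By (b), the normalized payoff $r_Q\ind_{A_Q}/c_Q$ of each participant is an e-value for $\Theta_0$. Since the menu serves all priors, it also serves any smaller set of states or types.

Condition (iii) is easy to check.
\begin{itemize}[leftmargin=1em]
\item \emph{Gaussian mean with known covariance.} Here $S=\R^d$ and $\Cone=\{0\}$, so an oracle menu exists if and only if the null is closed and convex. This includes one-sided nulls, point nulls, intervals and subspaces. It excludes the equivalence null $|\theta|\ge\Delta$ and the null $\min(\theta_1,\theta_2)\le0$ for two co-primary endpoints.
\item \emph{Gaussian variance with known mean.} Here $S=(0,\infty)$ and $\Cone=(-\infty,0]$. The only nulls that qualify are those of the form $\sigma\le\sigma_0$.
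\item \emph{Gaussian mean with unknown variance.} With $n\ge2$ observations, $S=\{x_2>x_1^2/n\}$ and $(1,-1)\in\Cone$. The null $\{\theta_1\le0\}$ of the one-sided $t$-test fails the criterion.
\end{itemize}

\subsubsection{Matching the oracle frontier}

Fix a population, meaning a distribution over types. For any approval rule, let $F$ and $T$ be the probabilities of a false and of a true approval in this population. The false discovery rate (FDR) is $F/(F+T)$, and the true discovery rate (TDR) is $T$.

\begin{corollary}
Consider the menu of Theorem~\ref{thm:graded} and any population in which its TDR is positive. Its FDR is below $\omega_1/(\omega_0+\omega_1)$. No rule, even one that observes the types, has a larger TDR at the same or smaller FDR.
\end{corollary}
\begin{proof}
This is the usual Neyman--Pearson argument; cf.~\cite{SC}. The menu's pair $(F^*,T^*)$ maximizes $\omega_1T-\omega_0F$. The maximum is positive, because approval occurs only where $h_Q>0$. Hence $k=F^*/T^*<\omega_1/\omega_0$, which is the first claim. If $F\le kT$, then
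\[
(\omega_1-k\omega_0)T\le\omega_1T-\omega_0F\le\omega_1T^*-\omega_0F^*=(\omega_1-k\omega_0)T^*.\qedhere
\]
\end{proof}

\subsubsection{Connection to proper scoring rules}

A menu is truthful when the agent's maximal utility is a convex functional of $m_Q$ and his payoff function is a subgradient of it~\cite{Sav,Roc}. For two states and flat rewards, this gives the description in~\cite{SWB}. In that case a subgradient is one number, and any negative value is obtained by adjusting the reward. In our setting the subgradient is a function that must be positive on $A_Q$ and zero elsewhere, so existence becomes the main issue.

Our construction has two stages. First, we score the agent only where $m_Q$ exceeds a large multiple of $\bar f$. The oracle certainly approves there, and by analyticity this part of $m_Q$ determines $Q$. Second, we attach countably many small bonuses, each of which attracts only the types close to one given prior. Together they spread the reward over the whole approval region.

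\subsection{Oracle menus with flat rewards}

We now return to the contracts of~\cite{SWB}. The reward is flat, but it may be any positive number and may differ between contracts. Call a prior \emph{nondegenerate} if $A_Q$ is neither empty nor all of $S$. The excluded priors correspond to the $p$-value thresholds $0$ and $1$, at which the reward formula of~\cite{SWB} is undefined.

\begin{theorem}
\label{thm:flat}
Assume (E) with $d=1$, and suppose that every null is smaller than every alternative. Let $\Types$ consist of all nondegenerate priors on $\Theta_0\cup\Theta_1$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $|\Theta_0|=1$ and $|\Theta_1|\le2$, there is a flat oracle menu. Each of its contracts, apart from the opt-out, has a threshold test and a positive cost.
\item Otherwise, there are two types and a number $\delta>0$ with the following property. For every flat menu and every choice of best responses, one of the two types has regret at least $\delta$.
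\end{enumerate}
\end{theorem}
\noindent See Appendix~\ref{sec:pf-flat} for the proof.

\medskip
Part (b) allows arbitrary randomized tests, and it applies even to a principal who knows the population. It also settles the full problem in every dimension.

\begin{corollary}
In every full problem, the regret of flat menus is bounded away from zero.
\end{corollary}
\begin{proof}
Take a line $\{\theta_\circ+s\nu\}$ that meets both hypotheses. If it contains at least three nulls, then two of them lie on the same side of some alternative. If not, then three alternatives lie on the same side of some null. Along the line, $Y=\ip{\nu}{X}$ is sufficient and satisfies (E) with $d=1$. Replacing a test by its conditional expectation given $Y$ changes no utility and no regret for priors on the line. Apply Theorem~\ref{thm:flat}(b), replacing $\nu$ by $-\nu$ if necessary.
\end{proof}

The limit of three states depends on the one-parameter structure. For example, let $X$ be uniform on the unit ball of $\R^k$ under a simple null, with law $\mu$, and let alternative $j$ have $\mu$-density $1+x_j$. Let $q\in\R^k$ list the masses that a nondegenerate prior $Q$ puts on the alternatives. Then $A_Q$ is a cap with normal $q$, so $\int_{A_Q}x\,d\mu=q/R_Q$ for some $R_Q>0$. Offer the reward $R_Q$ at cost $R_Q\mu(A_Q)+|q|^2/2$. Type $q'$ then obtains $\ip{q'}{q}-|q|^2/2$, so this is a flat oracle menu for every $k$.

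\subsection{The cost of a limited reward range}

The rewards in Theorem~\ref{thm:graded} are not bounded away from zero. In practice, approval may carry a market value $R_0>0$ that the principal can supplement but not remove. For $B>1$, let $\Reg^*(B)$ be the infimum of the regret over menus whose rewards all lie in $[R_0,BR_0]$. The natural benchmark is
\[
\Reg_{\rm id}=\sup_{m}\ \inf_{\phi}\ \sup_{Q\in\Types:\,m_Q=m}\Reg(Q,\phi),
\]
where $m$ ranges over the predictive densities of the types. This is the regret of a principal who is told $m_Q$ but not $Q$. It vanishes whenever mixtures are identifiable.

\begin{theorem}
\label{thm:range}
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item For every model and every set of types,
\[
\Reg_{\rm id}\le\Reg^*(B)\le\Reg_{\rm id}+\frac{\omega_0}{B}.
\]
\item For every full problem there is $\kappa>0$, independent of $B$ and $R_0$, such that
\[
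\frac{\kappa}{2B+1}\le\Reg^*(B)\le\frac{\omega_0}{B}.
\]
\end{enumerate}
\end{theorem}
\noindent See Appendix~\ref{sec:pf-range} for the proof.

\medskip
Thus graded rewards approach the oracle even for the nulls excluded by Theorem~\ref{thm:graded}. Part (b) also shows that the wide range of rewards in Theorem~\ref{thm:graded} is necessary. No oracle menu for a full problem keeps all its rewards in a compact subinterval of $(0,\infty)$.

\section{Discussion}
\label{sec:disc}

In every full problem the picture is now complete up to constants. Flat rewards leave a fixed gap to the oracle. Graded rewards with range $B$ leave a gap of order $1/B$. Unrestricted graded rewards close the gap exactly when each alternative can produce arbitrarily strong evidence against the null.

Several questions remain. The criteria for exact matching are proved only under (E); for other models we have only the approximate result of Theorem~\ref{thm:range}(a). The constants in Theorem~\ref{thm:range}(b) do not match. The menu in Theorem~\ref{thm:graded} comes from a covering argument, and we give no lower bound on the strength of its incentives. Finally, as in~\cite{SWB}, agents are risk-neutral and cannot influence the experiment.

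\appendix

\section{Proofs}
\label{sec:proofs}

\subsection{Facts about exponential families}

Under (E), the set $\Theta$ is convex, $\Lambda$ is smooth and strictly convex on $\Theta$, and $x_\theta:=\nabla\Lambda(\theta)=\E_\theta X$ lies in $S$. We also use the fact that a Laplace transform which converges absolutely on an open set is analytic there and determines its signed measure. See~\cite{Bro} for these results.

\begin{lemma}
\label{lem:facts}
Assume (E).
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item For compact $K\subset S$, the function $\theta\mapsto\max_{x\in K}f_\theta(x)$ is bounded, and it tends to $0$ as $\theta$ leaves every compact subset of $\Theta$.
\item If $u\neq0$ is a finite signed measure on $\Theta$, then $m_u$ is analytic on $S$ and nonzero almost everywhere.
\item If $\zeta\in L^1(\mu)$ and $\int\zeta\,d\mu=0$, then $\zeta$ is an $L^1(\mu)$-limit of functions $m_u$ with $u(\Theta)=0$.
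\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose $\delta>0$ such that the closed $2\delta$-neighborhood of $K$ lies in $S$. Balls of radius $\delta/2$ centered within distance $\delta$ of $K$ have $\mu$-measure at least some $c>0$. For $x\in K$ and $\theta\ne0$, integrate $e^{\ip{\theta}{\cdot}}$ over the ball centered at $x+\delta\theta/|\theta|$. This gives $f_\theta(x)\le c^{-1}e^{-\delta|\theta|/2}$. If $\theta$ tends to a boundary point of $\Theta$, then $\Lambda(\theta)\to\infty$ by Fatou's lemma, since $\Theta$ is open.

(b) The function $m_u$ is the Laplace transform of $e^{-\Lambda}u$, and it converges absolutely on $S$ by (a). So it is analytic and not identically zero on the connected set $S$.

(c) A bounded function orthogonal to every $f_\theta$ vanishes almost everywhere, by uniqueness of Laplace transforms. By the Hahn--Banach theorem, the span of the $f_\theta$ is dense in $L^1(\mu)$. If $m_{u_n}\to\zeta$, then $u_n(\Theta)\to0$, and we subtract $u_n(\Theta)\delta_\theta$ for a fixed $\theta$.
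\end{proof}

Applying (b) to the measure $vQ$ shows that $A_Q$ is open and that $h_Q\ne0$ almost everywhere. Hence $\Reg(Q,\phi)=0$ if and only if $\phi=\ind_{A_Q}$ almost everywhere. By (a), $\log\bar f$ is a finite convex function on $S$, so $\bar f$ is continuous.

\subsection{Proof of Theorem~\ref{thm:graded}}
\label{sec:pf-graded}

We first show that (iii) implies (i), (ii) and the additional claims. We then show that (i) and (ii) both fail when (iii) fails.

\subsubsection{Forward direction}

Assume (iii).

\begin{lemma}
\label{lem:unbounded}
If $Q(\Theta_1)>0$, then $m_Q/\bar f$ is unbounded on $S$.
\end{lemma}
\begin{proof}
Since $\Theta_1$ is open, it contains a point $\theta$ of the support of $Q$. By Lemma~\ref{lem:facts}(a), the function $\xi\mapsto f_\xi(x_\theta)$ attains its maximum over the closed set $\Theta_0$, say at $\theta^*$. Put $\nu=x_\theta-x_{\theta^*}$. The first-order condition on the convex set $\Theta_0$, and strict convexity of $\Lambda$, give
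\begin{equation}
\label{eq:normal}
\ip{\nu}{\xi-\theta^*}\le0\quad\text{for all }\xi\in\Theta_0,\qquad\text{and}\qquad\ip{\nu}{\theta-\theta^*}>0.
\end{equation}
Because $\theta^*+\Cone\subseteq\Theta_0$, we have $\ip{\nu}{\beta}\le0$ for all $\beta\in\Cone$.

We claim that $x(s)=x_{\theta^*}+s\nu$ lies in $S$ for all $s\ge0$. Otherwise some $\beta$ satisfies $\ip{\beta}{x}<\ip{\beta}{x(s)}$ for all $x\in S$. Then $\beta\in\Cone$, and taking $x=x_{\theta^*}$ gives $\ip{\beta}{\nu}>0$, a contradiction.

For every $\xi\in\Theta$,
\[
\frac{f_\xi(x(s))}{f_{\theta^*}(x(s))}=\frac{f_\xi(x_{\theta^*})}{f_{\theta^*}(x_{\theta^*})}\,e^{s\ip{\nu}{\xi-\theta^*}}.
\]
The first factor on the right is at most $1$, by convexity of $\Lambda$. So~\eqref{eq:normal} gives $\bar f(x(s))=f_{\theta^*}(x(s))$. The open set $\{\xi:\ip{\nu}{\xi-\theta^*}>0\}$ contains $\theta$ and therefore has positive $Q$-mass. Monotone convergence on this set gives $m_Q(x(s))/\bar f(x(s))\to\infty$.
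\end{proof}

Taking $Q=\delta_\theta$ proves (ii). For the menu, define
\[
b=(1+\omega_0/\omega_1)\bar f,\qquad D_Q=\{x\in S:m_Q(x)>b(x)\}.
\]
The set $D_Q$ is open, and it is nonempty when $Q(\Theta_1)>0$. Moreover $D_Q\subseteq A_Q$, because
\[
h_Q=\omega_1m_Q-(\omega_0+\omega_1)\int_{\Theta_0}f_\theta\,Q(d\theta)\ge\omega_1(m_Q-b).
\]

We build the menu from \emph{blocks}. A block assigns to each type an \emph{item}, meaning a nonnegative payoff function and a price. A \emph{ball} means a closed ball in $S$ with rational center and positive rational radius. Norms are in $L^2(\mu)$.

\paragraph{Step 1: scoring blocks.} Fix a ball $U$, and let
\[
\rho^U_Q=(m_Q-b)_+\ind_U,\qquad C(\rho)=\int\Big(b\rho+\frac{\rho^2}{2}\Big)d\mu.
\]
The scoring block on $U$ assigns to $Q$ the payoff $\rho^U_Q$ at price $C(\rho_Q^U)$. This payoff vanishes outside $A_Q$. Type $Q$ obtains utility $G_U(Q)=\frac12\|\rho_Q^U\|^2$ from it. Since $m_Q-b\le\rho^U_Q$ on $U$, his utility from the item of any type $P$ satisfies
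\begin{equation}
\label{eq:gap}
\int\rho^U_P\,m_Q\,d\mu-C(\rho^U_P)\le G_U(Q)-\frac12\|\rho^U_P-\rho^U_Q\|^2.
\end{equation}

\begin{lemma}
\label{lem:local}
Let $U\subseteq D_P$ be a ball and let $K\subseteq A_P$ be compact. There is $\epsilon>0$ such that $K\subseteq A_Q$ for every prior $Q$ with $\|\rho^U_Q-\rho^U_P\|^2<2\epsilon$.
\end{lemma}
\begin{proof}
Otherwise there are priors $Q_n$ and points $x_n\in K$ with $\|\rho^U_{Q_n}-\rho^U_P\|\to0$ and $h_{Q_n}(x_n)\le0$. Pass to a subsequence along which $x_n\to x\in K$ and $Q_n$ converges vaguely to a sub-probability measure $Q'$ on $\Theta$.

By Lemma~\ref{lem:facts}(a), $m_{Q_n}\to m_{Q'}$ pointwise and boundedly on $U$. Hence $(m_{Q'}-b)_+=m_P-b>0$ almost everywhere on $U$, and so $m_{Q'}=m_P$ there. Lemma~\ref{lem:facts}(b) gives $Q'=P$. As the limit is a probability measure, $Q_n\to P$ weakly.

Since $\Theta_0$ is closed, the bounded function $\theta\mapsto v(\theta)f_\theta(x)$ is lower semicontinuous. Therefore $\liminf_n h_{Q_n}(x)\ge h_P(x)>0$. Lemma~\ref{lem:facts}(a) and uniform continuity on compact sets also give $\sup_\theta|f_\theta(x_n)-f_\theta(x)|\to0$. So $h_{Q_n}(x_n)>0$ for large $n$, a contradiction.
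\end{proof}

\paragraph{Step 2: bonus blocks.} Let $V$ be a ball and $P$ a prior with $V\subseteq A_P$. Then $P(\Theta_1)>0$, so we can choose a ball $U\subseteq D_P$. Take $\epsilon$ from Lemma~\ref{lem:local} with $K=U\cup V$. Consider the \emph{bonus item}, with payoff $\rho^U_P+\epsilon\ind_V$ and price $C(\rho^U_P)$. For type $Q$, its advantage over his scoring item on $U$ is
\[
\Gamma(Q)=\int(\rho^U_P+\epsilon\ind_V)\,m_Q\,d\mu-C(\rho^U_P)-G_U(Q).
\]
The bonus block of $(V,P)$ assigns the bonus item to $Q$ if $\Gamma(Q)>0$, and assigns his scoring item on $U$ otherwise. Each type thus receives an item that is best for him within the block.

By~\eqref{eq:gap}, $\Gamma(Q)\le\epsilon-\frac12\|\rho^U_P-\rho^U_Q\|^2$. So $\Gamma(Q)>0$ implies $U\cup V\subseteq A_Q$. Hence in this block too, the payoff assigned to $Q$ vanishes outside $A_Q$.

The function $\Gamma$ is weakly continuous, by Lemma~\ref{lem:facts}(a) and bounded convergence. Also $\Gamma(P)=\epsilon\int_Vm_P\,d\mu>0$. For fixed $V$, the open sets $\{\Gamma>0\}$ therefore cover $\{Q:V\subseteq A_Q\}$ as $P$ varies. The space of priors is separable and metrizable, so countably many of them suffice. We keep the corresponding blocks, for each ball $V$.

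\paragraph{Step 3: summation.} Enumerate the scoring blocks of all balls and the retained bonus blocks as $j=1,2,\dots$. Let $(\pi^j_Q,c^j_Q)$ be the item of $Q$ in block $j$. By Lemma~\ref{lem:facts}(a), all payoffs and prices in block $j$ are bounded by some $M_j\in(0,\infty)$. Set
\[
w_j=\frac{\eta\,2^{-j}}{M_j},\qquad \pi_Q=\sum_jw_j\pi^j_Q,\qquad c_Q=\sum_jw_jc^j_Q.
\]
Then $0\le\pi_Q\le\eta$ and $0\le c_Q\le\eta$, and $\pi_Q$ vanishes outside $A_Q$.

Each $x\in A_Q$ lies in a ball $V\subseteq A_Q$. Some retained bonus block for $V$ assigns its bonus item to $Q$, so $\pi_Q(x)>0$. Thus $\pi_Q$ is the payoff function of a contract $(\ind_{A_Q},r_Q,c_Q)$ with $0<r_Q\le\eta$. If $Q(\Theta_1)=0$, then $A_Q$ is empty and all of $Q$'s items have zero payoff and zero price, so his contract is the opt-out.

Truthful choice is optimal in every block, and hence in the sum. It remains to prove strictness. Let $P\ne Q$, where at least one of the two priors charges $\Theta_1$. Choose a ball $U$ contained in $D_P$ or in $D_Q$. If $\rho^U_P=\rho^U_Q$, then $m_P=m_Q$ on $U$, which contradicts Lemma~\ref{lem:facts}(b). So by~\eqref{eq:gap}, type $Q$ loses strictly in the scoring block on $U$ when he takes $P$'s contract. This proves (a), (b) and (i).

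\subsubsection{The converse}

In an oracle menu, a type $Q$ with $A_Q=\emptyset$ chooses a contract that never approves. Such a contract has the same utility for all types. Consequently all types with empty approval region have the same maximal utility, say $G_0$, and every type can secure $G_0$ without ever being approved.

\begin{lemma}
\label{lem:dom}
If $A_Q=\emptyset$, $A_P\ne\emptyset$ and $m_P\le m_Q$ on $A_P$, then there is no oracle menu.
\end{lemma}
\begin{proof}
In an oracle menu, a best response $(\pi,c)$ of $P$ has $\pi=0$ almost everywhere outside $A_P$. Thus $\int\pi m_P\,d\mu-c\le\int\pi m_Q\,d\mu-c\le G_0$. So a contract that never approves is also a best response of $P$, and it has positive regret.
\end{proof}

Suppose that (iii) fails. There are three cases.

\paragraph{Case 1: $\Theta_0$ is not closed.} Let $\xi_n\in\Theta_0$ converge to $\theta\in\Theta_1$. Then $f_\theta\le\bar f$, so (ii) fails. Suppose that an oracle menu exists, and let $(\pi,c)$ be a best response of $\delta_\theta$. We have $\int\pi f_{\xi_n}\,d\mu-c\le G_0$ for all $n$. Fatou's lemma gives $\int\pi f_\theta\,d\mu-c\le G_0$. So a contract that never approves is a best response of $\delta_\theta$. Its regret is $\omega_1$, a contradiction.

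\paragraph{Case 2: $\Theta_0$ is closed but not convex.} There is a segment $\theta_s=\theta_0+s\nu$, $0\le s\le1$, whose endpoints are nulls and whose other points are alternatives. The density $f_{\theta_{1/2}}$ is a constant multiple of $(f_{\theta_0}f_{\theta_1})^{1/2}\le\bar f$, so (ii) fails.

Fix $x_0\in S$ and write $y=\ip{\nu}{x-x_0}$. For a finitely supported positive measure $w$ on $[0,1]$, let $Q_w$ be the prior with
\[
Q_w(\{\theta_s\})=\frac{w(s)}{Z_w\,f_{\theta_s}(x_0)},\qquad Z_w=\sum_s\frac{w(s)}{f_{\theta_s}(x_0)}.
\]
Then $m_{Q_w}(x)=Z_w^{-1}\sum_sw(s)e^{sy}$. Let $Q$ and $P_\epsilon$ correspond respectively to
\[
w=\omega_1(\delta_0+\delta_1)+2\omega_0\delta_{1/2},\qquad
w_\epsilon=\omega_1(\delta_0+\delta_1)+(1+\epsilon)\omega_0(\delta_{1/4}+\delta_{3/4}).
\]
The function $h_Q$ has the sign of $1-\cosh(y/2)$, so $A_Q=\emptyset$. The function $h_{P_\epsilon}$ has the sign of $(1+\epsilon)\cosh(y/4)-\cosh(y/2)$. So for $\epsilon>0$ the set $A_{P_\epsilon}$ contains $x_0$, and $y\to0$ uniformly on it as $\epsilon\downarrow0$.

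The ratio $m_Q/m_{P_\epsilon}$ is a continuous function of $(y,\epsilon)$, and it equals $Z_{w_0}/Z_w$ at $(0,0)$. This value exceeds $1$, because $s\mapsto1/f_{\theta_s}(x_0)=e^{\Lambda(\theta_s)-\ip{\theta_s}{x_0}}$ is strictly convex. Lemma~\ref{lem:dom} applies for small $\epsilon$.

\paragraph{Case 3: $\Theta_0$ is closed, and $\theta_0+\nu\notin\Theta_0$ for some $\theta_0\in\Theta_0$ and $\nu\in\Cone$.} Let $y=\ip{\nu}{x}-\sup_{x'\in S}\ip{\nu}{x'}$. This is negative on $S$ and takes values arbitrarily close to $0$. For $s\in[0,1]$, the point $\theta_s=\theta_0+s\nu$ lies in $\Theta$, and
\[
f_{\theta_s}=\ell_se^{sy}f_{\theta_0},\qquad \ell_s=1/\E_{\theta_0}[e^{sy}].
\]
The number $\ell_s$ is strictly increasing in $s$. Since $f_{\theta_1}\le\ell_1\bar f$ and $\theta_1\in\Theta_1$, condition (ii) fails.

As $\Theta_1$ is open, $\theta_s\in\Theta_1$ for some $s\in(0,1)$. Define priors by
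\[
Q\propto\omega_1\delta_{\theta_0}+\frac{\omega_0}{\ell_1}\delta_{\theta_1},\qquad
P_\epsilon\propto\omega_1\delta_{\theta_0}+\frac{(1+\epsilon)\omega_0}{\ell_s}\delta_{\theta_s}.
\]
Then $h_Q$ has the sign of $e^y-1$, so $A_Q=\emptyset$. For $\epsilon>0$, the set $A_{P_\epsilon}=\{y>-s^{-1}\log(1+\epsilon)\}$ is nonempty. The ratio $m_Q/m_{P_\epsilon}$ is a continuous function of $(y,\epsilon)$, with value
\[
\frac{\omega_1+\omega_0/\ell_s}{\omega_1+\omega_0/\ell_1}>1
\]
at $(0,0)$. Lemma~\ref{lem:dom} again applies for small $\epsilon$. This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:flat}}
\label{sec:pf-flat}

Here $S$ is an interval. Let $Q$ be a finitely supported prior that charges both hypotheses, and choose $\bar\theta$ strictly between its nulls and its alternatives. Then $e^{-\bar\theta x}h_Q(x)$ is strictly increasing. So if $Q$ is nondegenerate, $h_Q$ changes sign from negative to positive at a single point $t(Q)\in S$, and $A_Q=\{x>t(Q)\}$.

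Both parts use a direction in which a prior can move without changing its probability of passing a given threshold.

\begin{lemma}
\label{lem:three}
Let $\xi_1<\xi_2<\xi_3$ be parameters, let $t\in S$, and put $\beta_i=\Pr_{\xi_i}(X>t)$. The measure
\[
u=(\beta_3-\beta_2)\delta_{\xi_1}-(\beta_3-\beta_1)\delta_{\xi_2}+(\beta_2-\beta_1)\delta_{\xi_3}
\]
has signs $(+,-,+)$ and satisfies $\int_{x<t}m_u\,d\mu=\int_{x>t}m_u\,d\mu=0$ and $m_u(t)<0$.
\end{lemma}
\begin{proof}
Likelihood ratios are strictly increasing, so $\beta_1<\beta_2<\beta_3$. The two integrals vanish by direct computation. Hence $m_u$ has a zero on each side of $t$. The function $m_u/f_{\xi_2}$ is a positive combination of two nonconstant exponentials minus a constant, so it is strictly convex. It is therefore negative between its two zeros.
\end{proof}

\paragraph{Proof of part (a).} Let $\theta_0$ be the null and let $\theta_1<\theta_2$ be the alternatives. If there is only one alternative, add a larger one and restrict the set of types afterwards. Write $f_i=f_{\theta_i}$, $v_i=v(\theta_i)$ and $\beta_i(t)=\Pr_{\theta_i}(X>t)$.

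For each $t$, let $u$ be the measure of Lemma~\ref{lem:three} on these three points. Then
\[
h_u(t)=\omega_1m_u(t)-(\omega_0+\omega_1)\,u(\{\theta_0\})f_0(t)<0.
\]
Hence $\lambda(t)=m_u(t)/h_u(t)$ is positive and continuous in $t$. By the choice of $\lambda$, the vector with entries $(1-\lambda(t)v_i)f_i(t)$ is orthogonal to $u$. The orthogonal complement of $u$ in $\R^3$ has the basis $(\beta_i(t))_i$ and $(1,1,1)$. So there are continuous functions $\alpha,\gamma$ with
\[
(1-\lambda(t)v_i)f_i(t)=\alpha(t)\beta_i(t)-\gamma(t),\qquad i=0,1,2.
\]
Fix $t_0\in S$. For each $t\in S$, offer the test $\ind\{x>t\}$ with reward and cost
\[
R(t)=\exp\Big(\int_{t_0}^t\alpha\,d\mu\Big),\qquad c(t)=c_0+\int_{t_0}^tR\gamma\,d\mu.
\]
The utility in state $\theta_i$ is the locally absolutely continuous function $\Psi_i(t)=R(t)\beta_i(t)-c(t)$. It satisfies
\[
d\Psi_i=R\,(\alpha\beta_i-f_i-\gamma)\,d\mu=-R\lambda v_if_i\,d\mu.
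\]
The utility $\Psi_Q=\sum_iQ(\{\theta_i\})\Psi_i$ of type $Q$ therefore satisfies $d\Psi_Q=-R\lambda h_Q\,d\mu$. It increases strictly up to $t(Q)$ and decreases strictly afterwards.

It remains to choose $c_0$. The function $\Psi_0$ is strictly increasing, $\Psi_1$ and $\Psi_2$ are decreasing, and $\Psi_1,\Psi_2>\Psi_0$. So all three have finite limits at the right end of $S$. Choose $c_0$ so that the limit of $\Psi_0$ is zero. Then $\Psi_0<0$, which gives $c>R\beta_0>0$. The other two limits are nonnegative, which gives $\Psi_Q(t(Q))>0$. Thus the threshold $t(Q)$ is the unique best response of $Q$.

\paragraph{Proof of part (b).} Fix $t\in S$. We first find a signed measure $u$, supported on a finite set $\Theta'$ that meets both hypotheses, such that
\begin{equation}
\label{eq:cross}
u(\Theta')=0,\qquad\int_{x>t}m_u\,d\mu=0,\qquad m_u(t)<0<h_u(t).
\end{equation}
If there are two nulls $\xi_1<\xi_2$, take an alternative $\xi_3$ and the measure $u$ of Lemma~\ref{lem:three}. Then
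\[
h_u(t)=-\omega_0m_u(t)+(\omega_0+\omega_1)\,u(\{\xi_3\})f_{\xi_3}(t)>0.
\]
Otherwise there are a null $\theta_0$ and alternatives $\theta_1<\theta_2<\theta_3$. Apply Lemma~\ref{lem:three} to $(\theta_0,\theta_1,\theta_2)$ and to $(\theta_1,\theta_2,\theta_3)$. Rescale the resulting measures $u'$ and $u''$ so that $m_{u'}(t)=m_{u''}(t)=-1$. Then $h_{u''}(t)=-\omega_1$ and $h_{u'}(t)=-\omega_1-k$ for some $k>0$. The measure $u=(1+M)u''-Mu'$ has $m_u(t)=-1$ and $h_u(t)=Mk-\omega_1$. It satisfies~\eqref{eq:cross} for large $M$.

Choose a prior $Q$ with support $\Theta'$ and $h_Q(t)=0$, and put $Q_\pm=Q\pm\epsilon u$. For small $\epsilon>0$ these are nondegenerate priors, and their thresholds $t_\pm$ tend to $t$ as $\epsilon\downarrow0$. Since $h_u(t)>0$, we have $t_+<t<t_-$. Fix $\epsilon$ so small that $m_u<0$ on $[t_+,t_-]$. By~\eqref{eq:cross},
\[
\int_{A_{Q_+}}m_u\,d\mu<0<\int_{A_{Q_-}}m_u\,d\mu.
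\]

These signs persist for all tests of small regret. Indeed, for $P\in\{Q_+,Q_-\}$ and any $L>0$,
\[
\Big|\int(\phi-\ind_{A_P})m_u\,d\mu\Big|\le L\Reg(P,\phi)+\int_{\{|m_u|>L|h_P|\}}|m_u|\,d\mu.
\]
The last term tends to $0$ as $L\to\infty$, because $h_P\ne0$ almost everywhere. So there is $\delta>0$ such that
\begin{equation}
\label{eq:signs}
\Reg(Q_+,\phi_+)<\delta\ \text{ and }\ \Reg(Q_-,\phi_-)<\delta
\quad\Longrightarrow\quad\int\phi_+m_u\,d\mu<0<\int\phi_-m_u\,d\mu.
\end{equation}
Now let $(\phi_\pm,R_\pm,c_\pm)$ be best responses of $Q_\pm$ in a flat menu. Each type weakly prefers his own choice to the other's. Adding these two inequalities gives
\[
R_+\int\phi_+m_u\,d\mu\ge R_-\int\phi_-m_u\,d\mu.
\]
Since $R_\pm>0$, this is incompatible with the conclusion of~\eqref{eq:signs}. So one of the two regrets is at least $\delta$. \qed

\subsection{Proof of Theorem~\ref{thm:range}}
\label{sec:pf-range}

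\paragraph{Proof of part (a).} Types with the same predictive density have the same best responses. Fixing one best response for each density gives the lower bound.

For the upper bound, fix $\eta\in(0,B-1)$. For each predictive density $m$, choose a test $\phi_m$ whose regret is at most $\Reg_{\rm id}+\eta$ for all types with that density. Let $E_1,E_2,\dots$ be a countable algebra that generates the $\sigma$-field of $S$. Following~\cite{ACHL}, define
\[
p_k(m)=\int_{E_k}m\,d\mu,\qquad
s_m(x)=\sum_{k\ge1}2^{-k}\Big[1-\big(\ind_{E_k}(x)-p_k(m)\big)^2\Big]\in[0,1].
\]
Then $\int s_m\,m\,d\mu\ge3/4$. For $m'\ne m$,
\[
\int(s_m-s_{m'})\,m\,d\mu=\sum_k2^{-k}\big(p_k(m)-p_k(m')\big)^2>0.
\]
For each $m$, offer the contract
\[
\phi=\max\Big\{\phi_m,\frac{1+\eta s_m}{B}\Big\},\qquad r=\frac{R_0(1+\eta s_m)}{\phi},\qquad c=R_0.
\]
Here $0<\phi\le1$ and $R_0\le r\le BR_0$. Type $Q$ obtains $R_0\eta\int s_m\,m_Q\,d\mu$ from this contract, so his unique best response is $m=m_Q$. We have $0\le\phi-\phi_m\le(1+\eta)/B$ and $h_Q\ge-\omega_0m_Q$. So the regret is at most $\Reg_{\rm id}+\eta+\omega_0(1+\eta)/B$. Let $\eta\downarrow0$.

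\paragraph{Proof of part (b).} Lemma~\ref{lem:facts}(b) gives $\Reg_{\rm id}=0$, so the upper bound follows from part (a). For the lower bound, we construct types that have nearly the same predictive density but different oracle tests. We then show that convexity forces their payoff functions to be nearly the same.

\emph{Step 1: the types.} Since $\Theta$ is connected, there are nulls $\xi_n$ and alternatives $\xi_n'$ with a common limit $\theta^*\in\Theta$. Fix $\theta'\ne\theta^*$. For $\gamma\in(0,1)$ and $p\in[0,1]$, let
\[
Q_{n,p}=(1-\gamma)\big[(1-p)\delta_{\xi_n}+p\,\delta_{\xi'_n}\big]+\gamma\delta_{\theta'},\qquad
\bar Q=(1-\gamma)\delta_{\theta^*}+\gamma\delta_{\theta'}.
\]
By Scheff\'e's lemma, $m_{Q_{n,p}}\to m_{\bar Q}$ in $L^1(\mu)$. Also, uniformly on compact subsets of $S$,
\[
h_{Q_{n,p}}\to H_p:=f_{\theta^*}\big[(1-\gamma)(p\omega_1-(1-p)\omega_0)+\gamma z\big],\qquad z=v(\theta')\frac{f_{\theta'}}{f_{\theta^*}}.
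\]
Choose points with $z(x_J)<z(x_I)$. Fix $\gamma$ so small that $\gamma|z|<(1-\gamma)\min(\omega_0,\omega_1)$ at both points. Then $H_0(x_I)<0$, and some $p$ satisfies $H_p(x_J)<0<H_p(x_I)$.

By continuity and Lemma~\ref{lem:facts}(a), there are disjoint closed balls $I\ni x_I$ and $J\ni x_J$ in $S$, and numbers $\kappa>0$ and $\epsilon\in(0,1)$, with the following property. For all large $n$ and \emph{every} prior $W$, the types
\[
P_n=(1-\epsilon)Q_{n,0}+\epsilon W,\qquad P'_n=(1-\epsilon)Q_{n,p}+\epsilon W
\]
satisfy
\begin{equation}
\label{eq:margins}
h_{P_n}\le-\frac{\kappa}{\mu(I)}\ \text{ on }I,\qquad
h_{P_n'}\ge\frac{\kappa}{\mu(I)}\ \text{ on }I,\qquad
h_{P_n'}\le-\frac{\kappa}{\mu(J)}\ \text{ on }J.
\end{equation}
None of these choices depends on $B$, $R_0$ or the menu.

\emph{Step 2: the payoffs nearly agree.} Fix a menu with rewards in $[R_0,BR_0]$, and let $\Delta$ be its regret. Put $\zeta=\ind_I/\mu(I)-\ind_J/\mu(J)$ and fix $\delta\in(0,1)$. By Lemma~\ref{lem:facts}(c), there are priors $W_0,W_1$ and $a>0$ such that $u=a(W_1-W_0)$ satisfies $\int|m_u-\zeta|\,d\mu\le\delta$.

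Let $W_s=(1-s)W_0+sW_1$, and let $g(s)$ be the maximal utility of the type $\bar Q_s=(1-\epsilon)\bar Q+\epsilon W_s$. A contract with payoff function $\pi$ gives this type a utility that is affine in $s$, with slope $(\epsilon/a)\int\pi m_u\,d\mu$. So $g$ is finite and convex on $[0,1]$, and it is differentiable at some $s_0\in(0,1)$.

Take $W=W_{s_0}$. Let $\pi_n$ and $\pi_n'$ be the payoff functions of best responses of $P_n$ and $P'_n$, with tests $\phi_n$ and $\phi'_n$. All payoff functions lie in $[0,BR_0]$, and the predictive densities of both types converge in $L^1(\mu)$ to that of $\bar Q_{s_0}$. Hence both contracts give $\bar Q_{s_0}$ utility $g(s_0)-o(1)$. They thus define affine minorants of $g$ that are asymptotically tight at $s_0$, and so both slopes converge to $g'(s_0)$. Therefore $\int(\pi'_n-\pi_n)m_u\,d\mu\to0$, and
\begin{equation}
\label{eq:agree}
\limsup_n\int(\pi'_n-\pi_n)\,\zeta\,d\mu\le BR_0\delta.
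\end{equation}

\emph{Step 3: small regret forces them apart.} By~\eqref{eq:regret} and~\eqref{eq:margins}, each of the following $\mu$-averages is at most $\Delta/\kappa$: that of $\phi_n$ on $I$, that of $1-\phi'_n$ on $I$, and that of $\phi'_n$ on $J$. Since $R_0\phi\le\pi\le BR_0\phi$ for every contract,
\[
\int\pi_n\zeta\,d\mu\le BR_0\frac{\Delta}{\kappa},\qquad
\int\pi'_n\zeta\,d\mu\ge R_0\Big(1-\frac{\Delta}{\kappa}\Big)-BR_0\frac{\Delta}{\kappa}.
\]
Combining these bounds with~\eqref{eq:agree} gives $1-(2B+1)\Delta/\kappa\le B\delta$. Letting $\delta\downarrow0$ yields $\Delta\ge\kappa/(2B+1)$. \qed

\end{document}
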